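\documentclass[twocolumn,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\ket#1{| #1 \rangle}
\def\bra#1{\langle #1 |}
\def\ketbra#1#2{| #1 \rangle \langle #2 |}
\def\braket#1#2{\langle #1 | #2 \rangle}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\spec}{spec}

\begin{document}
\title{Asymptotic completeness of a massless interacting Fermionic
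Cellular Automaton for any number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Fermionic Cellular Automaton of a massless Dirac field
in $1+1$ dimensions with an arbitrary on-site, isotropic, number
preserving interaction. Its spectral resolution was known for two
particles and a single coupling constant. We prove asymptotic
completeness for every number of particles and every interaction
outside one explicit exceptional family, where particles are trapped
and completeness fails. For generic couplings the automaton is
unitarily equivalent to a free gas of hard-core particles, with
explicit eigenstates and no bound states of three or more particles.
The model of Centofanti, Perinotti and Bisio is thereby diagonalized
in all sectors at all couplings, although its three-particle
scattering generically does not factorize.
\end{abstract}
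\maketitle

\section{Introduction}

A quantum cellular automaton updates a lattice of quantum systems in
discrete steps, by a unitary rule with a strict light cone
\cite{SW,Farrelly,Arrighi}. When the cells host Fermionic modes one
speaks of a Fermionic Cellular Automaton (FCA). Linear FCAs are
determined by a one-particle quantum walk, and they reproduce the Weyl
and Dirac equations at large scales \cite{BB,Meyer,DP}.

For the interacting versions of these automata, exact results mostly
concern two particles. Molecules of two walkers were found in
Ref.~\cite{Ahlbrecht}, the two-particle sector of the Thirring
automaton was solved in Ref.~\cite{Thirring}, and a scattering theory
for discrete time was developed in Ref.~\cite{BMP}. Three particles
have been treated perturbatively \cite{BPPR}. Some other lattice
dynamics, such as the six-vertex circuit \cite{DdV,LZP,Aleiner}, are
accessible for many particles because they are integrable. Without
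integrability, the central problem is \emph{asymptotic completeness}:
one has to show that a given list of scattering states spans the whole
Hilbert space. The classical $N$-body theorems
\cite{SigalSoffer,Graf,Derezinski} rely on a quadratic dispersion
relation and do not apply to automata.

Centofanti, Perinotti and Bisio \cite{CPB} classified the on-site,
isotropic, number preserving interactions of the Dirac automaton. For
one of them, with coupling $\lambda$, they diagonalized the
two-particle sector of the massless automaton on the line, and found
bound states at special momenta and at special couplings. They asked
whether the solutions for one and two particles suffice to solve all
the other sectors. We are not aware of any later result on those
sectors.

In this work we treat every number of particles and the whole
isotropic family. The outcome is governed by three parameters of the
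local gate, and mainly by whether a \emph{pair}, namely two particles
at the same site moving in the same direction, can break up. If it
can, which is the generic case, every state dissolves into free
unpaired particles. If it cannot, the unpaired particles still escape,
and they leave behind a six-vertex circuit of pairs. The only exception
occurs when pairs are slower than light and reflect unpaired particles
perfectly. For the model of Ref.~\cite{CPB} the exception never occurs,
and we obtain the spectral resolution for all $\lambda$ and all
particle numbers. We also show that its many-particle scattering is,
in general, not a product of two-particle scatterings.

The main difficulty is that isotropy forces one state of the pair to
be immune to decay, so that the decay rate has no positive lower bound.
We overcome it by evolving the system along light rays. We show that
the resulting transfer operator has finitely many spectral points on
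the unit circle, and then apply the stability theorem of Arendt, Batty,
Lyubich and V\~u \cite{AB,LV}. The idea of reducing completeness to the
convergence of a quantum channel comes from the scattering theory of
Markov chains \cite{KM,GHK}. For stable pairs we use discrete versions
of Cook's method \cite{Cook} and of Kato's smoothness argument
\cite{Kato}. Outgoing subspaces are used as in Lax--Phillips theory
\cite{LP}.

In section \ref{sec:model} we introduce the automaton and the
parameters of the gate. In section \ref{sec:main} we construct the wave
operators and derive the spectral resolution. Appendices
\ref{app:unstable} and \ref{app:stable} contain the proofs of
completeness, and appendix \ref{app:bound} the study of bound states.

\section{The Fermionic Cellular Automaton}\label{sec:model}

Each site $x\in\mathbb Z$ carries four Fermionic modes
$\psi_{x,\alpha}$, $\alpha=1,\dots,4$. The Fock space $\cH$ over the
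empty state $\ket\Omega$ has an orthonormal basis of
\emph{configurations} $\ket c$, obtained by applying finitely many
creation operators to $\ket\Omega$. One step of the automaton is the
unitary operator
\begin{align}\label{eq:A}
 \bA\coloneqq\bJ\bF,\qquad \bJ\coloneqq\prod_x G_x .
\end{align}
The free step $\bF$ shifts the modes $1,4$ (\emph{right movers}) from
$x$ to $x+1$, and the modes $2,3$ (\emph{left movers}) from $x$ to
$x-1$. The operator $G_x$ is a copy, at site $x$, of a fixed unitary
gate $G$.

We call $G$ an \emph{isotropic interaction} if it preserves the number
of particles, is the identity on states with at most one particle, and
commutes with the second quantizations $\Sigma_x$ and $\Sigma_z$ of
$\sigma_x\oplus\sigma_x$ and $\sigma_z\oplus\sigma_z$. Thus $\Sigma_x$
exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$, while $\Sigma_z$
changes the sign of the modes $2$ and $4$. This class contains all the
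gates $G=e^{-iJ}$ classified in Ref.~\cite{CPB}, including those with
terms of degree six and eight. The model solved there for two particles
has
\begin{align}\label{eq:CPB}
 J=-\lambda\,(n_3\psi_4^\dag\psi_2+n_4\psi_3^\dag\psi_1)+h.c.,
\end{align}
with $\lambda\in\mathbb C$ and $n_\alpha=\psi^\dag_\alpha\psi_\alpha$.

\subsection{Singles, pairs and the local gate}

For a given site and direction of motion there can be no particle, one
particle (a \emph{single}) or two particles (a \emph{pair}). Pairs are
created by the commuting operators
\begin{align}
 R^\dag\coloneqq\psi_1^\dag\psi_4^\dag,\qquad
 L^\dag\coloneqq\psi_3^\dag\psi_2^\dag .
\end{align}
On one site we write
$\ket{\alpha\beta\cdots}=\psi^\dag_\alpha\psi^\dag_\beta\cdots\ket\Omega$,
$\ket R=\ket{14}$ and $\ket L=\ket{32}$. We denote by $\cH_s$ the closed
span of the configurations without pairs, and by $\cH_p$ that of the
configurations without singles.

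\begin{lemma}\label{lmm:gate}
Let $G$ be an isotropic interaction.
\begin{enumerate}
\item There are numbers $\zeta,\gamma$, with $|\zeta|=1$ and
$|\gamma|\le1$, such that for all $r,f\in\mathbb C$
\begin{align}\label{eq:gate}
\begin{aligned}
 G\big(r\ket R+f\ket L\big)&=\zeta\big(r\ket R+f\ket L\big)\\
 &+(r+f)\big(b\ket R+b\ket L+\ket\delta\big).
\end{aligned}
\end{align}
Here $b\coloneqq(\gamma-\zeta)/2$, the vector $\ket\delta$ has one right
mover and one left mover, and
$\nu\coloneqq\braket\delta\delta=(1-|\gamma|^2)/2$.
\item There is $\tau\in[0,1]$ such that, on three-particle states, the
part of $G$ that preserves the direction of the single is $\tau$ times
an isometry.
\end{enumerate}
\end{lemma}
\begin{proof}
The two-particle states with $\Sigma_z=-1$ are spanned by $\ket{12}$,
$\ket{34}$, $\ket R$ and $\ket L$. The operator $\Sigma_x$ equals $-1$
on $\ket{12}$, $\ket{34}$ and $\ket R+\ket L$, and $+1$ on
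$\ket R-\ket L$. The last vector is therefore an eigenvector of $G$,
with some eigenvalue $\zeta$. By unitarity
$G(\ket R+\ket L)=\gamma(\ket R+\ket L)+2\ket\delta$, with $\ket\delta$
orthogonal to $\ket R$ and $\ket L$. This gives item 1.

The three-particle eigenspaces of $\Sigma_z$ have the bases
$(\ket{123},\ket{143})$ and $(\ket{214},\ket{234})$, which are exchanged
by $\Sigma_x$. Hence $G$ has the same unitary $2\times2$ matrix $u$ in
both. In each basis one vector has a right-moving single and the other
a left-moving one. Item 2 follows with $\tau=|u_{11}|=|u_{22}|$.
\end{proof}

We call $\tau$ the \emph{transmission} of a single through a pair. A
pair that enters a gate alone goes straight on with amplitude
\begin{align}
 a\coloneqq(\gamma+\zeta)/2,\qquad |a|^2+|b|^2+\nu=1,
\end{align}
and $|a|<1$ unless $\gamma=\zeta$.

If $|\gamma|=1$ then $\ket\delta=0$, and the numbers of singles and of
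pairs are separately conserved. The restriction $\bA_p$ of $\bA$ to
$\cH_p$ is then the six-vertex circuit \cite{DdV,LZP,Aleiner} with gate
\begin{align}\label{eq:six}
 1\oplus\begin{pmatrix}a&b\\ b&a\end{pmatrix}\oplus\omega ,
\end{align}
where $\omega$ is the eigenvalue of $G$ on the four-particle state.

For the model of Equation \eqref{eq:CPB} we have
\begin{align}\label{eq:Jaction}
\begin{aligned}
 &J\ket R=J\ket L=-\lambda\ket{34},\\
 &J\ket{123}=-\lambda\ket{143},\quad J\ket{124}=-\lambda\ket{324}.
\end{aligned}
\end{align}
These matrix elements and their conjugates are the only nonzero ones.
Setting $\theta\coloneqq\sqrt2|\lambda|$ we find
\begin{align}\label{eq:param}
 \zeta=\omega=1,\qquad\gamma=\cos\theta,\qquad
 \tau=\big|\cos|\lambda|\big| .
\end{align}
On the whole family $G=e^{-iJ}$ of Ref.~\cite{CPB}, $|\gamma|^2$ is a
real analytic function of the couplings, and Equation \eqref{eq:param}
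shows that it is not constant. Therefore $|\gamma|<1$ on an open set of
couplings whose complement has measure zero.

\subsection{Sublattices, bonds and light rays}

Particles at sites of opposite parity never meet. The space $\cH$ is the
graded tensor product of the Fock spaces of the even and of the odd
sites, and $\bA^2$ and $\bF^2$ factorize accordingly. So do the wave
operators defined below, as one sees by taking their limits along even
times. In the proofs we can thus assume that all the particles are at
sites of the same parity. Such states admit two useful descriptions.

In the first one, we place each particle on the \emph{bond} that it is
about to cross: $x+\frac12$ for a right mover at $x$, and $x-\frac12$
for a left mover. A bond is empty, or holds a single, or holds a pair,
and the directions of motion alternate from bond to bond. In one step
the bonds are grouped two by two. The gate at $x$ receives right movers
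from $x-\frac12$ and left movers from $x+\frac12$. It returns left
movers to $x-\frac12$ and right movers to $x+\frac12$. With the modes
ordered along the bonds, the step is a tensor product of two-bond
unitaries.

The second description is the interaction picture. Let us call
\emph{right line} $i$ the right-moving modes of the site $2i$, and
\emph{left line} $j$ the left-moving modes of the site $2j$. Let
$G_{ij}$ be the gate $G$ acting on these two lines. Since
$G_{ij}=\bF^{-s}G_{i+j}\bF^{s}$ with $s=j-i$, on the even sites we have
\begin{align}\label{eq:int}
 \bF^{-t}\bA^t=\prod_{1\le j-i\le t}G_{ij},
\end{align}
where gates with smaller $j-i$ act first. The gates are even operators,
so two of them commute unless they share a line. We can therefore
reorder the product freely, provided that $j$ increases along each right
line and $i$ decreases along each left line. We denote by
\begin{align}\label{eq:triangle}
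 \bU_{lm}\coloneqq\prod_{l\le i<j\le m}G_{ij}
\end{align}
the finite product ordered in this way.

\section{Dirac automaton with any number of particles}\label{sec:main}

We now compare $\bA$ with simpler evolutions at large times. Each regime
of the parameters is the subject of a separate lemma. We begin with the
scattering states of singles, which exist for every interaction. Let
$\bF_s$ be the restriction of $\bF$ to $\cH_s$.

\begin{lemma}\label{lmm:wave}
The strong limits
\begin{align}\label{eq:W}
 \bW_\pm\coloneqq\lim_{t\to\pm\infty}\bA^{-t}\bF_s^{\,t}
\end{align}
exist. They are isometries from $\cH_s$ to $\cH$, and
$\bA\bW_\pm=\bW_\pm\bF_s$. If $c$ is a configuration of singles on lines
with labels in $[l,m]$, then
\begin{align}\label{eq:explicit}
 \bW_+\ket c=\bU_{lm}^\dag\ket c .
\end{align}
\end{lemma}
\begin{proof}
For large $|t|$ every site of $\bF^t\ket c$ has at most one particle, so
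$\bA^{-t}\bF^t\ket c$ is eventually constant. The limits therefore exist
on a dense set, are isometric, and intertwine the two evolutions.

Any gate that has to precede a gate of $\bU_{lm}$ belongs to $\bU_{lm}$.
Hence $\bF^{-t}\bA^t=\bU'\bU_{lm}$ for $t\ge m-l$, where every gate of
$\bU'$ has $i<l$ or $j>m$. Such a gate finds at most one particle of $c$
on its two lines. Thus $\bU'^\dag\ket c=\ket c$, and Equation
\eqref{eq:explicit} follows.
\end{proof}

\begin{lemma}\label{lmm:unstable}
If $|\gamma|<1$, the operators $\bW_\pm$ are unitary from $\cH_s$ onto
$\cH$.
\end{lemma}
\begin{proof}
We prove in Appendix \ref{app:unstable} that $\bW_+$ is onto. As for
$\bW_-$, the identity $\bA^t=\bJ(\bF\bJ)^t\bJ^\dag$ gives
\begin{align*}
 \bW_-\ket c=\bJ\lim_{t\to+\infty}
 (\bJ^\dag\bF^\dag)^{-t}(\bF^\dag)^t\ket c .
\end{align*}
After the reflection $x\mapsto-x$, the limit is the operator $\bW_+$ of
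the isotropic interaction $G^\dag$, whose parameter is
$\overline\gamma$.
\end{proof}

\begin{lemma}\label{lmm:ballistic}
If $\gamma=\zeta$, let $\bA_0\coloneqq\zeta^{N_p}\bF$, where $N_p$ counts
the pairs. Then the strong limit of $\bA^{-t}\bA_0^t$ for $t\to+\infty$
is a unitary operator on $\cH$, which intertwines $\bA_0$ and $\bA$.
\end{lemma}
\begin{proof}
We have $b=0$ and $\ket\delta=0$. A single or a pair that is alone in a
gate goes straight on, the pair with the phase $\zeta$. By unitarity, a
gate that receives particles from both directions emits particles in
both directions. The set of occupied lines is thus constant, as in the
deformed hardpoint gas of Ref.~\cite{Prosen}. Starting from any
configuration, under either $\bA$ or $\bA_0$, all right movers are
eventually to the right of all left movers, and from then on the two
evolutions agree. Hence $\bA^{-t}\bA_0^t$ and its adjoint both converge
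strongly, and the limit is unitary.
\end{proof}

In the remaining regime the pairs are stable and slower than light. For
a configuration $c$ of singles, let $\Psi_c^\dag(t)$ be the product of
creation operators such that $\Psi_c^\dag(t)\ket\Omega=\bF^t\ket c$.

\begin{lemma}\label{lmm:stable}
Let $|\gamma|=1$ and $\gamma\ne\zeta$. The limit
\begin{align}\label{eq:Wtilde}
 \widetilde\bW\big(\ket c\otimes\ket\eta\big)\coloneqq
 \lim_{t\to+\infty}\bA^{-t}\,\Psi_c^\dag(t)\,\bA_p^t\ket\eta
\end{align}
defines an isometry from $\cH_s\otimes\cH_p$ to $\cH$, with
$\bA\widetilde\bW=\widetilde\bW(\bF_s\otimes\bA_p)$. If $\tau\neq0$ it is
onto. If $\tau=0$ it fails to be onto in every sector with $N\ge5$
particles.
\end{lemma}
The proof is given in Appendix \ref{app:stable}.

It remains to diagonalize $\bF_s$. A configuration of singles with both
kinds of movers can be written as $\ket{\sigma;x,y}$. Here $x$ and $y$
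are the positions of the leftmost right mover and of the leftmost left
mover. The \emph{shape} $\sigma$ lists the modes of the particles and the
relative positions within each of the two groups. Since
$\bF\ket{\sigma;x,y}=\ket{\sigma;x+1,y-1}$, the vectors
\begin{align}\label{eq:eigen}
 \ket{\phi_\sigma(k,q)}\coloneqq\frac1{2\pi}\sum_{x,y\in\mathbb Z}
 e^{i(kx+qy)}\,\bW_+\ket{\sigma;x,y}
\end{align}
are delta-normalized improper eigenstates of $\bA$, with eigenvalue
$e^{-i(k-q)}$ and total momentum $k+q$. Each term of the sum is given by
the finite circuit of Equation \eqref{eq:explicit}, applied on each
sublattice. If $\sigma$ has no left movers we omit $y$ and $q$, if it has
no right movers we omit $x$ and $k$, and in both cases the prefactor is
$(2\pi)^{-1/2}$.

The following proposition collects Lemmas \ref{lmm:wave} to
\ref{lmm:stable}, and is the main result of this work.

\begin{proposition}\label{prp:main}
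Let $G$ be an isotropic interaction, with parameters $\zeta,\gamma,\tau$
as in Lemma \ref{lmm:gate}. The wave operators give the following
unitary equivalences on the whole Fock space:
\begin{align}\label{eq:main}
 \bA\cong
 \begin{cases}
  \bF_s & |\gamma|<1,\\
  \zeta^{N_p}\bF & \gamma=\zeta,\\
  \bF_s\otimes\bA_p & |\gamma|=1,\ \gamma\ne\zeta,\ \tau\ne0 .
 \end{cases}
\end{align}
They preserve the number of particles and commute with translations. In
the only other case, namely $|\gamma|=1$, $\gamma\ne\zeta$ and $\tau=0$,
the wave operator $\widetilde\bW$ is incomplete for every $N\ge5$.

For $|\gamma|<1$ and every $N\ge1$, the $N$-particle sector has purely
absolutely continuous spectrum, with spectral resolution
\begin{align}\label{eq:resolution}
 \bA_N=\sum_{\sigma}\int_{-\pi}^{\pi}\!\!dk\int_{-\pi}^{\pi}\!\!dq\;
 e^{-i(k-q)}\ketbra{\phi_\sigma(k,q)}{\phi_\sigma(k,q)},
\end{align}
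where $\sigma$ runs over the shapes of $N$ singles.
\end{proposition}

\subsection{Bound states and three-particle scattering}

Equation \eqref{eq:resolution} does not detect bound states that exist
only at isolated values of the total momentum. Ref.~\cite{CPB} found
such a state for $N=2$. The next lemma, proved in Appendix
\ref{app:bound}, shows that it has no analogue for more particles.

\begin{lemma}\label{lmm:bound}
Let $|\gamma|<1$, and consider $N\ge3$ particles at sites of equal
parity, with any fixed total momentum. Every eigenstate of $\bA$ that is
normalizable in the relative coordinates is a superposition of
configurations of $N$ singles moving in a common direction.
\end{lemma}

The particles of such a configuration never meet, so these eigenstates
are present in the free theory as well.

For $|\gamma|<1$ the scattering operator $\bS\coloneqq\bW_+^\dag\bW_-$ is
unitary on $\cH_s$, by Lemma \ref{lmm:unstable}. It fixes the states
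whose particles all move in one direction. For $N=2$ it therefore
conserves the number of right movers, and so does any product of
two-particle scatterings. Three particles behave differently.

\begin{lemma}\label{lmm:three}
For the model of Equation \eqref{eq:CPB}, let
\begin{align*}
 \ket c&\coloneqq\psi^\dag_{-2,4}\psi^\dag_{0,4}\psi^\dag_{2,3}\ket\Omega,\\
 \ket{c'}&\coloneqq\psi^\dag_{-2,4}\psi^\dag_{2,2}\psi^\dag_{4,3}\ket\Omega,
\end{align*}
which have two right movers and one right mover, respectively. Then
\begin{align}
 |\bra{c'}\bS\ket c|=\tfrac12\sin^2\!\theta\;\big|\sin|\lambda|\big| .
\end{align}
\end{lemma}
\begin{proof}
The particles of $c$ have not met in the past, so $\bW_-\ket c=\ket c$.
We use Equation \eqref{eq:explicit} with $[l,m]=[-1,2]$. The gates
$G_{-1,0}$ and $G_{1,2}$ fix $\ket c$, and we are left with
\begin{align*}
 \bra{c'}\bS\ket c=\bra{c'}G_{-1,2}\,G_{-1,1}\,G_{0,2}\,G_{0,1}\ket c .
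\end{align*}
If $G_{0,1}$ emits two singles, the right line $0$ stays occupied. If it
emits a right-moving pair, the left line $1$ stays empty. Neither outcome
is compatible with $c'$. Hence $G_{0,1}$ must produce
$\ket{34}\to\ket L$, and $G_{0,2}$ acts trivially. Then $G_{-1,1}$ must
produce $\ket{324}\to\ket{124}$, and $G_{-1,2}$ must produce
$\ket R\to\ket{34}$. By Equation \eqref{eq:Jaction} the three amplitudes
have moduli $|\sin\theta|/\sqrt2$, $|\sin|\lambda||$ and
$|\sin\theta|/\sqrt2$.
\end{proof}

We can now describe the model of Ref.~\cite{CPB} at every coupling.

\begin{proposition}\label{prp:CPB}
Let $G=e^{-iJ}$ with $J$ as in Equation \eqref{eq:CPB}, and let
$\theta=\sqrt2|\lambda|$.
\begin{enumerate}
\item If $\theta\notin\pi\mathbb Z$, every sector has the spectral
resolution \eqref{eq:resolution}, and Lemma \ref{lmm:bound} applies. If
moreover $|\lambda|\notin\pi\mathbb Z$, the three-particle scattering is
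not a product of two-particle scatterings.
\item If $\theta$ is an odd multiple of $\pi$, then
$\bA\cong\bF_s\otimes\bA_p$, where $\bA_p$ is the substitution
\begin{align}\label{eq:static}
 R_x^\dag\mapsto-L_{x+1}^\dag,\qquad L_{x+1}^\dag\mapsto-R_x^\dag .
\end{align}
The normalizable eigenstates of $\bA$ span exactly $\cH_p$ and have
eigenvalues $\pm1$. The rest of the spectrum is absolutely continuous.
\item If $\theta$ is an even multiple of $\pi$, then $\bA\cong\bF$.
\end{enumerate}
\end{proposition}
\begin{proof}
Items 1 and 3 follow from Equation \eqref{eq:param}, Proposition
\ref{prp:main} and Lemma \ref{lmm:three}. In item 2 we have
$\gamma=-1\neq\zeta$, and $\tau\ne0$ because $\sqrt2$ is irrational.
Equation \eqref{eq:six} with $a=0$, $b=-1$ and $\omega=1$ gives Equation
\eqref{eq:static}, so $\bA_p^2=\bI$. Finally, $\bF_s$ is absolutely
continuous on the orthogonal complement of the vacuum.
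\end{proof}

\section{Conclusions}

We have determined the asymptotic states of the massless Dirac automaton
on the line, for any finite number of particles and for all isotropic
interactions outside one explicit family. Proposition \ref{prp:main}
distinguishes four behaviours. $i)$ For generic couplings every state
dissolves into singles, and the automaton permutes the orthonormal basis
of finitely supported vectors $\bW_+\ket c$. $ii)$ For $\gamma=\zeta$ the
pairs survive as additional massless particles. $iii)$ For the other
stable pairs, any nonzero transmission lets all the singles escape.
$iv)$ When the transmission of such pairs vanishes, a single can be
trapped between two of them forever.

The question of Ref.~\cite{CPB} thus has a twofold answer. The
two-particle condition $|\gamma|<1$ fixes the spectrum and the asymptotic
states in all sectors, whatever the three- and four-particle parts of the
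gate. On the other hand, by Lemma \ref{lmm:three} the eigenstates cannot
in general be assembled from two-particle scattering data, as they would
be in a Bethe ansatz.

Some problems remain open. In case $iii)$ with $a\neq0$ we have reduced
the automaton to the six-vertex circuit $\bA_p$, but we have not
addressed the completeness of the Bethe states of that circuit. In case
$iv)$ we have not described the motion of the trapped particles. Finally,
our proofs use the fact that a single travels exactly along a light ray,
so a nonzero mass or a higher dimension would require other methods.

\appendix

\section{Completeness for unstable pairs}\label{app:unstable}

In this appendix $|\gamma|<1$, so that $\nu>0$ and $|a|<1$. We use the
discrete form of the Arendt--Batty--Lyubich--V\~u theorem
(Ref.~\cite{AB}, Theorem 5.1; see also Ref.~\cite{LV}): \emph{if $T$ is a
power-bounded operator on a Banach space, its spectrum meets the unit
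circle in a countable set, and its adjoint has no eigenvalue of modulus
one, then $T^n\to0$ strongly.} For a contraction on a Hilbert space and
$|z|=1$, the equation $T^\dag f=\overline zf$ is equivalent to $Tf=zf$.
The last hypothesis can then be checked on $T$ itself.

\subsection{Evolution along light rays}

It suffices to prove that $\|\bW_+^\dag\xi\|=1$ for every configuration
$\xi$ on the even sites. After a translation, $\xi$ occupies lines with
labels in some interval $[0,\ell]$. Let $\Pi$ be the projector on the
states without pairs. For $l\le0$ and $m>\ell$, Equation
\eqref{eq:explicit} gives
\begin{align}\label{eq:lower}
 \|\bW_+^\dag\xi\|\ge\|\Pi\,\bU_{lm}\xi\| .
\end{align}
We group the gates according to their right line:
\begin{align*}
 \bU_{lm}=\bV_l^{(m)}\cdots\bV_{m-1}^{(m)},\quad
 \bV_i^{(m)}\coloneqq G_{im}\cdots G_{i,i+1}.
\end{align*}
The factors with $i>\ell$ act trivially on $\xi$.

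Once the right line $i$ has passed all the occupied left lines of a
configuration, further gates act only on the component where that line
carries a pair. The norm of this component is multiplied by $|a|$ at each
gate. Hence $\bV_i^{(m)}$ converges strongly, for $m\to\infty$, to an
isometry $\bV_i$ that leaves no pair on the right line $i$. Let
$\varphi\coloneqq\bV_0\cdots\bV_\ell\,\xi$. By Equation \eqref{eq:lower}
it is enough to show that
\begin{align}\label{eq:goal}
 \lim_{n\to\infty}\|(\bI-\Pi)\bV_{-n}\cdots\bV_{-1}\varphi\|^2=0 .
\end{align}

Let $\cK=\bigoplus_N\cK_N$ be the Fock space of the left lines $j\ge0$,
and $\mathcal R$ that of one right line. Every right line $i<0$ is still
empty when it reaches the left line $0$. Each $\bV_i$ in Equation
\eqref{eq:goal} therefore acts as the same isometry
\begin{align*}
 \bV:\cK\to\mathcal R\otimes\cK,
\end{align*}
which sends an empty right line through the left lines $0,1,2,\dots$
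Since the gates are even, no sign arises from the other right lines. Let
us define the operators on $\cK$
\begin{align*}
 \bX_0\coloneqq\bI-\Pi,\qquad
 \bX_{n+1}\coloneqq\bV^\dag(\bI\otimes\bX_n)\bV .
\end{align*}
No pair is left on the right lines, so the squared norm in Equation
\eqref{eq:goal} equals $\bra\varphi\bI\otimes\bX_n\ket\varphi$.

The isometry $\bV$ does nothing to a state without pairs. Thus $\bX_1$
vanishes on such states, and $0\le\bX_1\le\bX_0$. By iteration the
sequence $\bX_n$ decreases. Its strong limit $\bX$ preserves each
$\cK_N$ and satisfies
\begin{align}\label{eq:fixed}
 0\le\bX\le\bI-\Pi,\qquad \bX=\bV^\dag(\bI\otimes\bX)\bV .
\end{align}
We have to prove that $\bX=0$.

\subsection{The transfer operator}

Let $\bK_N$ be the contraction on $\cK_N$ given by the component of $\bV$
in which the right line comes out empty. We have $\bK_0=\bI$ and
$\bK_1=\bI$. For $N\ge2$ we split
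$\cK_N=\mathcal S_N\oplus\mathcal P_N$, according to whether the first
occupied line holds a single or a pair. Counting the other lines from the
first occupied one, we identify
\begin{align*}
 \mathcal S_N&\cong\ell^2(\mathbb N)\otimes\mathbb C^2\otimes\cK_{N-1},&
 \mathcal P_N&\cong\ell^2(\mathbb N)\otimes\cK_{N-2}.
\end{align*}
A single on the first occupied line only meets an empty right line, so it
is a spectator. Therefore $\bK_N$ is block triangular:
\begin{align}\label{eq:block}
 \bK_N=\begin{pmatrix}\bI\otimes\bK_{N-1}&*\\0&\bZ_N\end{pmatrix},
\end{align}
where $\bZ_N$ is a contraction on $\mathcal P_N$.

A vector of $\mathcal P_N$ has the form
\begin{align*}
 f=\sum_c\sum_{0\le j<m_c}f_j(c)\,L_j^\dag\ket c .
\end{align*}
Here $L_j^\dag$ creates a pair on the left line $j$, $c$ is a
configuration of $N-2$ left movers, and $m_c$ is its first occupied line
($m_c=\infty$ if $N=2$). For $0\le j<m_c$ we define recursively
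\begin{align}\label{eq:rec}
\begin{aligned}
 &r_0(c)\coloneqq0,\qquad e_j(c)\coloneqq r_j(c)+f_j(c),\\
 &r_{j+1}(c)\coloneqq\zeta\,r_j(c)+b\,e_j(c),
\end{aligned}
\end{align}
and we set $\|e\|^2\coloneqq\sum_{c}\sum_{j<m_c}|e_j(c)|^2$. By Equation
\eqref{eq:gate}, $r_j(c)$ is the amplitude with which the first pair
reaches the left line $j$ while travelling on the right line. The next
lemma shows that, if the first pair is unlikely to break up, it is almost
decoupled from all the other particles.

\begin{lemma}\label{lmm:estimate}
For every $f\in\mathcal P_N$ we have
\begin{align}
 &\nu\|e\|^2\le\|f\|^2-\|\bZ_Nf\|^2,\label{eq:loss}\\
 &\|\bZ_Nf-\zeta(\bI\otimes\bK_{N-2})f\|^2
 \le2\|f\|\|e\|+4\|e\|^2 .\label{eq:decouple}
\end{align}
\end{lemma}
\begin{proof}
Let $f$ have finite support. In this proof $G_j$ is the gate between the
right line and the left line $j$, the operator $R^\dag$ creates a pair on
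the right line, and $\delta_j^\dag$ creates $\ket\delta$ on these two
lines. Let
\begin{align*}
 u_j&\coloneqq\sum_{c:\,m_c>j}f_j(c)\,L_j^\dag\ket c,\\
 v_j&\coloneqq\sum_{c:\,m_c>j}e_j(c)\,(bL_j^\dag+\delta_j^\dag)\ket c,\\
 w_j&\coloneqq G_j\sum_{c:\,m_c=j}r_j(c)\,R^\dag\ket c .
\end{align*}
Equation \eqref{eq:gate} gives, by induction on $n$,
\begin{align*}
 G_n\cdots G_0f={}&\sum_{j\le n}G_n\cdots G_{j+1}(\zeta u_j+v_j+w_j)\\
 &+\sum_{c:\,m_c>n}r_{n+1}(c)R^\dag\ket c+\sum_{j>n}u_j .
\end{align*}
The second line vanishes for large $n$ if $N>2$, and it decays like
$|a|^n$ if $N=2$. Hence
\begin{align}\label{eq:Vf}
 \bV f=\sum_j\bV_{>j}(\zeta u_j+v_j+w_j),
\end{align}
where the isometry $\bV_{>j}\coloneqq\lim_nG_n\cdots G_{j+1}$ does not
act on the left lines $0,\dots,j$.

We need two orthogonality properties. On the two lines of $G_j$, the
vectors $u_j$ and $v_j$ have two particles, while $w_j$ has at least
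three. So $w_j$ is orthogonal to both. Moreover, the right line holds at
most two particles, so in all three vectors the first occupied left line
is $j$. Terms of Equation \eqref{eq:Vf} with different $j$ are thus
orthogonal.

Consider the component of $\bV f$ whose first occupied left line holds a
single. It consists of the terms with $\delta_j^\dag$ and of parts of the
$w_j$, which are orthogonal to them. Its squared norm is then at least
$\nu\|e\|^2$. It is orthogonal to the component $\bZ_Nf$, and this proves
Equation \eqref{eq:loss}.

We now project Equation \eqref{eq:Vf} on the empty right line and on
$\mathcal P_N$. The terms with $u_j$ give $\zeta(\bI\otimes\bK_{N-2})f$.
Since $|b|^2+\nu\le1$, the left side of Equation \eqref{eq:decouple} is
at most
\begin{align*}
 \sum_j\big(\|v_j\|^2+\|w_j\|^2\big)\le\|e\|^2+\sum_c|r_{m_c}(c)|^2,
\end{align*}
where the last sum is absent for $N=2$. From Equation \eqref{eq:rec},
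with $|\zeta|=1$ and $|r_j|\le|f_j|+|e_j|$, we have
\begin{align*}
 |r_{j+1}|^2-|r_j|^2&\le2|r_j||e_j|+|e_j|^2\\
 &\le2|f_j||e_j|+3|e_j|^2 .
\end{align*}
Summing over $j<m_c$ and over $c$ we get
$\sum_c|r_{m_c}(c)|^2\le2\|f\|\|e\|+3\|e\|^2$, which proves Equation
\eqref{eq:decouple}.

Finally, the map $f\mapsto e$ is bounded by Equation \eqref{eq:loss}, and
each $e_j(c)$ depends on finitely many components of $f$. Both
inequalities thus extend to all $f$ by continuity.
\end{proof}

\begin{lemma}\label{lmm:Z}
For every $N\ge2$, $\bZ_N^n\to0$ strongly as $n\to\infty$.
\end{lemma}
\begin{proof}
If $\|\bZ_Nf\|=\|f\|$, Equation \eqref{eq:loss} gives $e=0$. Equation
\eqref{eq:rec} then gives $r=0$ and $f=0$. Thus $\bZ_N$ has no eigenvalue
of modulus one.

Let $\spec_1$ denote the part of the spectrum on the unit circle. A point
$z\in\spec_1\bZ_N$ lies on the boundary of the spectrum, so there are
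unit vectors $f^{(n)}$ with $(\bZ_N-z)f^{(n)}\to0$. Then
$\|\bZ_Nf^{(n)}\|\to1$, and $\|e^{(n)}\|\to0$ by Equation
\eqref{eq:loss}. Equation \eqref{eq:decouple} now gives
$(\zeta\,\bI\otimes\bK_{N-2}-z)f^{(n)}\to0$. Together with Equation
\eqref{eq:block}, this shows that
\begin{align*}
 \spec_1\bZ_N&\subseteq\zeta\,\spec_1\bK_{N-2},\\
 \spec_1\bK_N&\subseteq\spec_1\bK_{N-1}\cup\spec_1\bZ_N .
\end{align*}
By induction both sets are contained in the finite set
$\{1,\zeta,\dots,\zeta^{\lfloor N/2\rfloor}\}$. The claim follows from
the Arendt--Batty--Lyubich--V\~u theorem.
\end{proof}

\subsection{Induction on the number of particles}

By Equation \eqref{eq:fixed}, $\bX$ vanishes on $\cK_0$ and $\cK_1$. Let
$N\ge2$, and suppose that $\bX$ vanishes on all the sectors with fewer
than $N$ particles. On $\mathcal S_N$ the first single is a spectator for
every application of $\bV$. The expectation of $\bX$ in a vector of
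$\mathcal S_N$ is then that of $\bI\otimes\bX|_{\cK_{N-1}}$, which is
zero. Since $\bX\ge0$, it follows that $\bX$ vanishes on $\mathcal S_N$.

If the right line comes out occupied, fewer than $N$ particles remain in
$\cK$, and these terms do not contribute to Equation \eqref{eq:fixed}.
On $\mathcal P_N$ that equation thus reads $\bX=\bZ_N^\dag\bX\bZ_N$.
Iterating it, for $f\in\mathcal P_N$ we obtain
\begin{align*}
 \bra f\bX\ket f\le\|\bZ_N^nf\|^2\longrightarrow0
\end{align*}
by Lemma \ref{lmm:Z}. Hence $\bX=0$, Equation \eqref{eq:goal} holds, and
Lemma \ref{lmm:unstable} is proved.

\section{Completeness for stable pairs}\label{app:stable}

Here we prove Lemma \ref{lmm:stable}, so $\ket\delta=0$ and $|a|<1$. We
use the description by bonds and the following counting estimate.

Let a contraction be applied repeatedly to a configuration. Let $h$ be a
function of the configuration and of time, which at each step changes by
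a nonnegative integer. Suppose that the part of each step that leaves $h$
unchanged has norm at most $|a|$. Then, after $t>d$ steps, the component
in which $h$ has grown by at most $d$ has norm at most
\begin{align}\label{eq:count}
 (t+1)^d\,|a|^{t-d}.
\end{align}
Indeed, there are $\binom{t+d}{d}\le(t+1)^d$ possible sequences of values
of $h$, and each of them has at least $t-d$ steps without change.

\subsection{Existence of the wave operator}

Let $\eta$ be a configuration of pairs, and take $h=y+t$, where $y$ is
the leftmost occupied bond. This function cannot decrease. It is
unchanged only if the leftmost pair is a left mover, hence alone in its
gate, and goes straight on. This has amplitude $a$, so Equation
\eqref{eq:count} applies. The same holds for the rightmost pair, by
reflection.

Let the singles of $c$ lie in $[-x_0,x_0]$, and let $\bE_t$ project on
the configurations contained in $|x|\le t-x_0-3$. We have just shown that
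$\|(\bI-\bE_t)\bA_p^t\eta\|$ decays exponentially. For large $t$ each
single created by $\Psi^\dag_c(t)$ is alone in its next gate if the pairs
lie in that region, so on $\cH_p$
\begin{align*}
 \bA\,\Psi_c^\dag(t)\,\bE_t=\Psi_c^\dag(t+1)\,\bA_p\bE_t .
\end{align*}
Since $\|\Psi_c^\dag(t)\|\le1$, the increments of the sequence in
Equation \eqref{eq:Wtilde} are summable, and the limit exists. It is
isometric because
$\bE_t\Psi_c(t)\Psi^\dag_{c'}(t)\bE_t=\delta_{cc'}\bE_t$ when $c$ and
$c'$ lie in $[-x_0,x_0]$. The intertwining relation follows by shifting
$t$. In particular, the range $\mathcal D$ of $\widetilde\bW$ is closed
and invariant under $\bA^{\pm1}$.

If $\tau=0$, no gate changes the left-to-right order of singles and
pairs. The configurations of one parity with a single between two pairs
then span a subspace invariant under $\bA^{\pm1}$. This subspace is
orthogonal to the vectors $\Psi_c^\dag(t)\bE_t\bA_p^t\eta$, and hence to
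$\mathcal D$. It is nonzero for each $N\ge5$, which proves the last claim
of the lemma.

\subsection{Escaping configurations}

From now on $\tau\ne0$. We prove, by induction on $n$, that $\mathcal D$
contains every state with $n$ singles and any number $m$ of pairs. For
$n=0$ this is clear. Let $n\ge1$.

We call a configuration \emph{escaping} if its leftmost occupied bond
holds a left-moving single, or its rightmost occupied bond holds a
right-moving single. Let $\mathcal E$ be the closed span of the escaping
configurations with $n$ singles and $m$ pairs. The escaping single never
meets another particle, so $\bA\mathcal E\subseteq\mathcal E$.

We claim that $\mathcal E\subseteq\mathcal D$. Consider a single that
escapes to the left, the other case being symmetric. The configuration is
$\psi^\dag_{x,\alpha}\xi$, and for all $t\geq0$
\begin{align}\label{eq:escape}
 \psi^\dag_{x,\alpha}\xi=\bA^{-t}\psi^\dag_{x-t,\alpha}\bA^t\xi .
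\end{align}
By induction $\xi=\sum_c\widetilde\bW(c\otimes\eta_c)$. The state
$\bA^t\xi$ has no left mover at $x-t$, so Equation \eqref{eq:Wtilde}
implies that $\eta_c=0$ whenever $c$ has a left mover at $x$. For the
other $c$ we have $\psi^\dag_{x,\alpha}\ket c\in\cH_s$. Letting
$t\to\infty$ in Equation \eqref{eq:escape} we find
$\psi^\dag_{x,\alpha}\xi
=\sum_c\widetilde\bW(\psi^\dag_{x,\alpha}c\otimes\eta_c)\in\mathcal D$.

\subsection{Summability of the collisions}

In each configuration we call the rightmost single the \emph{tagged} one.
Let $\bC$ project on the configurations in which the tagged single shares
its next gate with other particles.

\begin{lemma}\label{lmm:smooth}
For every state $\phi$ with $n\ge1$ singles and $m$ pairs, the vectors
$\phi_t\coloneqq\bA^t\phi$ satisfy $\sum_{t\ge0}\|\bC\phi_t\|^2<\infty$.
\end{lemma}
\begin{proof}
We call a projector $\bP$ \emph{summable} if
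$\sum_{t\ge0}\|\bP\phi_t\|^2<\infty$. For $0\le k\le m$, let $\bP_k$
(respectively $\bQ_k$) project on the configurations whose tagged single
is a right mover (respectively a left mover) with exactly $k$ pairs on
its right. We add the superscript ``in'' if the tagged single shares its
next gate with other particles. We add ``out'' if it shared the previous
one, that is, if it is not alone at its site.

A tagged single that is alone in a gate remains tagged, with the same
direction and the same $k$. Hence
$\bA(\bP_k-\bP_k^{\rm in})\bA^\dag=\bP_k-\bP_k^{\rm out}$, and
\begin{align*}
 \|\bP_k\phi_{t+1}\|^2-\|\bP_k\phi_t\|^2
 =\|\bP_k^{\rm out}\phi_{t+1}\|^2-\|\bP_k^{\rm in}\phi_t\|^2 .
\end{align*}
The left side has bounded partial sums. Thus $\bP_k^{\rm in}$ is summable
if and only if $\bP_k^{\rm out}$ is. The same holds for $\bQ_k$.

For $k=0$ there is nothing on the right of the tagged single, so
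$\bP_0^{\rm in}=\bQ_0^{\rm out}=0$. All four projectors with a
superscript and $k=0$ are therefore summable. Suppose that this is true
for some $k<m$.

Consider the component of $\phi_t$ in which the rightmost gate that
receives a single also receives a pair, and has $k$ further pairs on its
right. It equals $\alpha+\beta$, where $\alpha=\bP_{k+1}^{\rm in}\phi_t$
and $\beta$ is an orthogonal projection of $\bQ_k^{\rm in}\phi_t$. Each
gate conserves its numbers of singles and of pairs. Hence
$\bA(\alpha+\beta)=\alpha'+\beta'$, where $\alpha'$ is an orthogonal
projection of $\bP_k^{\rm out}\phi_{t+1}$ and
$\beta'=\bQ_{k+1}^{\rm out}\phi_{t+1}$.

The vector $\alpha'$ is the sum of the transmitted part of $\bA\alpha$
and the reflected part of $\bA\beta$. By Lemma \ref{lmm:gate} the former
has norm $\tau\|\alpha\|$. Therefore
\begin{align*}
 \tau\|\bP_{k+1}^{\rm in}\phi_t\|
 &\le\|\bP_k^{\rm out}\phi_{t+1}\|+\|\bQ_k^{\rm in}\phi_t\|,\\
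 \|\bQ_{k+1}^{\rm out}\phi_{t+1}\|
 &\le\|\bP_{k+1}^{\rm in}\phi_t\|+\|\bQ_k^{\rm in}\phi_t\| .
\end{align*}
Since $\tau\neq0$, both $\bP_{k+1}^{\rm in}$ and $\bQ_{k+1}^{\rm out}$
are summable, and then so are $\bP_{k+1}^{\rm out}$ and
$\bQ_{k+1}^{\rm in}$. By induction,
$\bC=\sum_{k=0}^m(\bP_k^{\rm in}+\bQ_k^{\rm in})$ is summable.
\end{proof}

\subsection{Evolution without collisions}

Let $\bY\coloneqq\bA(\bI-\bC)$. For any $T,t\geq0$ we have
\begin{align*}
 \phi_{T+t}-\bY^t\phi_T=\sum_{s=0}^{t-1}\bY^{t-1-s}\bA\bC\,\phi_{T+s}.
\end{align*}
The identity $\|\bC\bA^\dag\chi\|^2=\|\chi\|^2-\|\bY^\dag\chi\|^2$ implies
that $\sum_{s\ge0}\|\bC\bA^\dag\bY^{\dag s}\chi\|^2\le\|\chi\|^2$ for all
$\chi$. Taking the scalar product with $\chi$ and using the
Cauchy--Schwarz inequality, we obtain
\begin{align}\label{eq:duhamel}
 \|\phi_{T+t}-\bY^t\phi_T\|^2\le\sum_{s\ge T}\|\bC\phi_s\|^2 .
\end{align}

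We now show that $\bY^t\xi\to0$ for every configuration $\xi$ that is not
escaping. Under $\bY$ the tagged single moves freely and nothing crosses
it.

Suppose first that it is a left mover. Since $\xi$ is not escaping, the
particles on its left include a pair or a right mover. This remains true
at later times: their number of pairs is conserved, and in the absence of
pairs so is their number of right movers. Let $h$ be the sum of $y+t$
over these particles, where $y$ is the bond of the particle. No gate
decreases $h$. Moreover $h$ is bounded, because $y+t$ is constant for the
tagged single. A step leaves $h$ unchanged only if all these particles
are left movers both before and after it. In that case at least one pair
goes straight on, so this part of the step has norm at most $|a|$.
Equation \eqref{eq:count} then gives $\bY^t\xi\to0$.

If the tagged single is a right mover, there is at least one pair on its
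right. The reflected argument applies to the pairs on that side.

Since $\bY\mathcal E\subseteq\mathcal E\subseteq\mathcal D$, the distance
of $\bY^t\phi_T$ from $\mathcal D$ tends to zero as $t\to\infty$. The
distance of $\phi_{T+t}$ from $\mathcal D$ equals that of $\phi$. By
Equation \eqref{eq:duhamel} its square is at most
$\sum_{s\ge T}\|\bC\phi_s\|^2$, for every $T$. Lemma \ref{lmm:smooth}
then gives $\phi\in\mathcal D$. This completes the induction and the
proof of Lemma \ref{lmm:stable}.

\section{Study of the bound states}\label{app:bound}

We prove Lemma \ref{lmm:bound}. A state of fixed total momentum is a
function of the configurations that acquires a fixed phase under
translation by one site. It is normalizable if it is square summable over
the translation classes. On these functions $\bA$ is unitary, and each
translation invariant set of configurations defines a projector. Let
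$\bA\chi=z\chi$.

If the range of a projector $\bP$ is invariant under $\bA^\dag$, then
$\bP\bA\bP\chi=\bP\bA\chi=z\bP\chi$. Comparing norms gives
$\bA\bP\chi=z\bP\chi$. The same conclusion holds if the range is
invariant under $\bA$, by exchanging $\bA$ and $\bA^\dag$. We apply this
remark to the three possible contents of the leftmost occupied bond.

\subsection{The leftmost bond holds a single}

For $1\le k<N$ and $g\ge0$, let $\bE_{k,g}$ project on the configurations
whose first $k$ occupied bonds hold left-moving singles and are followed
by at least $g$ empty bonds. Let $\bE_{N,0}$ project on the
configurations of $N$ left-moving singles. Nothing moves faster than
these singles, so all the ranges are invariant under $\bA$. Hence
\begin{align*}
 \chi'\coloneqq(\bE_{k,g}-\bE_{k,g+1})(\bI-\bE_{k+1,0})\chi
\end{align*}
satisfies $\bA\chi'=z\chi'$. A configuration of $\chi'$ stays in the same
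class only if its $(k+1)$-th occupied bond holds a left-moving pair that
goes straight on. That pair is alone in its gate. Thus
$\|\chi'\|\le|a|\|\chi'\|$, and $\chi'=0$. Summing over $k$ and $g$ we
find $\bE_{1,0}\chi=\bE_{N,0}\chi$.

The same argument, with $\bA^\dag$ in place of $\bA$, applies when the
first occupied bonds hold right-moving singles. The component of $\chi$
whose leftmost bond holds a right-moving single therefore consists of $N$
right-moving singles.

\subsection{The leftmost bond holds a pair}

Subtracting the two components just found, we can assume that the
leftmost occupied bond holds a pair in every configuration of $\chi$. We
show that $\chi=0$.

Consider the component of $\bF\chi$ in which the leftmost occupied site
has exactly two particles. The state of that site lies in the span of
$\ket R$ and $\ket L$. This is still true after $\bJ$, because
$\bJ\bF\chi=z\chi$. The gates at the other sites act unitarily and
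$\ket\delta\neq0$, so Equation \eqref{eq:gate} forces that state to be
$\ket R-\ket L$. This holds in $\bF\chi$, and then also in $\chi$, since
$\ket R-\ket L$ is an eigenvector of $G$.

Fix a configuration $c$ of the other $N-2\ge1$ particles. Let $\chi(y;c)$
be the amplitude for $c$ together with a pair on a bond $y$ to the left
of $c$. Whenever both bonds are to the left of $c$, we have found that
\begin{align*}
 \chi(x-\tfrac12;c)=-\chi(x+\tfrac12;c).
\end{align*}
For one parity of $x$ this is the condition on $\bF\chi$, and for the
other parity it is the condition on $\chi$. Thus $|\chi(y;c)|$ does not
depend on $y$. Since $c$ is not empty, the infinitely many values of $y$
give distinct translation classes. Normalizability then implies $\chi=0$.

\begin{thebibliography}{99}
\bibitem{SW} B. Schumacher and R. F. Werner, arXiv:quant-ph/0405174.
\bibitem{Farrelly} T. Farrelly, Quantum \textbf{4}, 368 (2020).
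\bibitem{Arrighi} P. Arrighi, Nat. Comput. \textbf{18}, 885 (2019).
\bibitem{BB} I. Bialynicki-Birula, Phys. Rev. D \textbf{49}, 6920 (1994).
\bibitem{Meyer} D. A. Meyer, J. Stat. Phys. \textbf{85}, 551 (1996).
\bibitem{DP} G. M. D'Ariano and P. Perinotti, Phys. Rev. A \textbf{90},
062106 (2014).
\bibitem{Ahlbrecht} A. Ahlbrecht, A. Alberti, D. Meschede, V. B. Scholz,
A. H. Werner, and R. F. Werner, New J. Phys. \textbf{14}, 073050 (2012).
\bibitem{Thirring} A. Bisio, G. M. D'Ariano, P. Perinotti, and A. Tosini,
Phys. Rev. A \textbf{97}, 032132 (2018).
\bibitem{BMP} A. Bisio, N. Mosco, and P. Perinotti, Phys. Rev. Lett.
\textbf{126}, 250503 (2021).
\bibitem{BPPR} A. Bisio, P. Perinotti, A. Pizzamiglio, and S. Rota,
arXiv:2406.19917.
\bibitem{DdV} C. Destri and H. J. de Vega, Nucl. Phys. B \textbf{290},
363 (1987).
\bibitem{LZP} M. Ljubotina, L. Zadnik, and T. Prosen, Phys. Rev. Lett.
\textbf{122}, 150605 (2019).
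\bibitem{Aleiner} I. L. Aleiner, Ann. Phys. \textbf{433}, 168593 (2021).
\bibitem{SigalSoffer} I. M. Sigal and A. Soffer, Ann. of Math.
\textbf{126}, 35 (1987).
\bibitem{Graf} G. M. Graf, Commun. Math. Phys. \textbf{132}, 73 (1990).
\bibitem{Derezinski} J. Derezi\'nski, Ann. of Math. \textbf{138}, 427
(1993).
\bibitem{CPB} E. Centofanti, P. Perinotti, and A. Bisio, \emph{A massless
interacting Fermionic Cellular Automaton exhibiting bound states},
arXiv:2304.14687.
\bibitem{AB} W. Arendt and C. J. K. Batty, Trans. Amer. Math. Soc.
\textbf{306}, 837 (1988).
\bibitem{LV} Yu. I. Lyubich and V\~u Qu\^oc Ph\'ong, Studia Math.
\textbf{88}, 37 (1988).
\bibitem{KM} B. K\"ummerer and H. Maassen, Infin. Dimens. Anal. Quantum
Probab. Relat. Top. \textbf{3}, 161 (2000).
\bibitem{GHK} R. Gohm, F. Haag, and B. K\"ummerer, arXiv:1605.00315.
\bibitem{Cook} J. M. Cook, J. Math. and Phys. \textbf{36}, 82 (1957).
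\bibitem{Kato} T. Kato, Math. Ann. \textbf{162}, 258 (1966).
\bibitem{LP} P. D. Lax and R. S. Phillips, \emph{Scattering Theory}
(Academic Press, New York, 1967).
\bibitem{Prosen} T. Prosen, arXiv:2304.01130.
\end{thebibliography}

\end{document}
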